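# Minimal resistance of a hollow with at most k impacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Plakhov found the hollow of least resistance in the plane, and among radial hollows in every dimension, when each particle is reflected only once. We solve the same problem when each particle may be reflected up to $k$ times, for every $k$. The infimum is given by a profile $U_k$, the unique solution of a functional differential equation, which for $k=1$ is their parabola. For radial hollows over the $d$-dimensional ball, and for all planar hollows ($d=1$), the infimum lies strictly between $\frac12+\frac1{4(kd+1)}$ and $\frac12+\frac1{4kd}$. So every additional impact lowers the minimal resistance, and no bounded number of impacts brings it down to $\frac12$.

## 1. Introduction

### The problem

A *hollow* is a function $u:\mathbb R\to(-\infty,0]$ that vanishes outside $(-1,1)$ and is $C^1$ on an open subset $\Omega_u\subset(-1,1)$ of full measure. Jumps are allowed.

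A particle with abscissa $x\in\Omega_u$ falls vertically with unit speed and hits the body $\{y\le u\}$ at $(x,u(x))$. It then moves along segments which, apart from their endpoints, lie in $\{y\ge u\}$. It is reflected elastically at regular points of the boundary of the body, vertical walls included. As in [1], merely touching the body is not an impact.

Let $\mathcal A_k$ be the class of hollows for which almost every particle makes at most $k$ impacts and the final velocity $v^+(x)$ is measurable. A *weight* is an even function $f:[-1,1]\to[0,\infty)$ that is non-decreasing on $[0,1]$. The *resistance* is
$$R_f(u)=\int_{-1}^1 f(x)\,\frac{1+v^+_y(x)}2\,dx .$$

The final ray cannot descend, so $v_y^+=(1-\sigma_u^2)/(1+\sigma_u^2)$ for a unique $\sigma_u(x)\in[0,1]$. Then
$$R_f(u)=\int_{-1}^1\frac{f(x)}{1+\sigma_u(x)^2}\,dx .$$
For $u\in\mathcal A_1$ we have $\sigma_u=|u'|$, and $R_f$ is Newton's functional with weight $f$. Put
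$$c(s)=\frac{1-s^2}{2s}.$$
This function is decreasing. A mirror of slope $-s<0$ sends a falling particle to the right along a line of slope $c(s)$. In general, the final ray has absolute slope $c(\sigma_u)$.

### Known results

The single impact condition goes back to Buttazzo, Ferone and Kawohl [3]. Comte and Lachand-Robert studied it for radial bodies [4] and posed the problem for hollows [5]. See [2] for a recent survey.

Plakhov [6] proved that for hollows over a two-dimensional domain, with no symmetry imposed, the infimum of the normalized resistance is $\frac12$. This extends to higher dimensions [1]. Since $\frac12$ is a lower bound for any number of impacts, extra impacts gain nothing there.

For the planar and radial problems, the best result I know is the following.

**Theorem (Akopyan and Plakhov [1]).** *For every differentiable weight $f$, the function $u_0(x)=((|x|+1)^2-4)/4$ minimizes $R_f$ among even single-impact hollows. For $f\equiv\frac12$ evenness is not needed, and the minimum is $\pi/2-2\arctan\frac12\approx0.6435$.*

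Multiple impacts have been studied for other classes of bodies. Plakhov and Aleksenko [9] treated bodies of revolution with overhanging parts. Plakhov [7] treated three-dimensional bodies of given height and cross-section. He showed that among subgraphs extra impacts do not change the infimum, while among general bodies two impacts already give the infimum $0$.

For planar hollows with $k\ge2$ and $f\equiv\frac12$, these results only place the infimum between $\frac12$ and $0.6435\ldots$

### New results

**Theorem 1.** *Let $k\ge1$.*

**(a)** *There is exactly one convex function $U=U_k\in C^1[0,1]$ with $U(1)=0$, $U'>0$ and the following property. For every $x\in(0,1)$ there are points $x=x_0<x_1<\dots<x_k=1$ such that*
$$U(x_j)-U(x_{j-1})=c\big(U'(x)\big)\,(x_j+x_{j-1}),\qquad 1\le j\le k.\tag{1}$$

**(b)** *For every weight $f$,*
$$\inf_{u\in\mathcal A_k}R_f(u)=I_k(f):=\int_{-1}^1\frac{f(x)}{1+U_k'(|x|)^2}\,dx .$$
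*There is one sequence of even Lipschitz hollows, each made of finitely many segments and parabolic arcs, that is minimizing for all weights.*

**(c)** *Suppose $f$ is strictly increasing on $[0,1]$. Then $\sigma_u\to U_k'(|x|)$ in $L^1$ along every minimizing sequence. If $k=1$, every minimizer equals $u_0$ almost everywhere.*

Equation (1) has a simple meaning. Reflect a falling particle in the graph of $U_k(|x|)$, and let it bounce at each later impact as if the wall were vertical. Then its $k$-th flight ends exactly at a rim point $(\pm1,0)$. Section 2 obtains $U_k$ by an explicit, geometrically convergent iteration.

Substitution in (1) shows that $U_1=u_0$ on $[0,1]$. So the case $k=1$ contains the theorem of [1], removes its evenness hypothesis for all weights, and adds uniqueness for strictly increasing weights. For $k\ge2$ we do not claim that the infimum is attained.

Let $r_{k,d}=I_k(\frac d2|x|^{d-1})$. Then $r_{k,1}$ is the infimum of the normalized resistance of planar hollows with at most $k$ impacts. For $d\ge2$, $r_{k,d}$ is the corresponding infimum for radial hollows over the unit ball of $\mathbb R^d$. Indeed, trajectories in a radial hollow stay in meridian planes, and the minimizing sequence in (b) is even.

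**Theorem 2.** *For all $k,d\ge1$,*
$$\frac12+\frac1{4(kd+1)}<r_{k,d}<\frac12+\frac1{4kd}.$$
*In particular, $r_{k,d}$ is strictly decreasing in $k$. For a positive integer $n$, resistance at most $\frac12+\frac1{4n}$ can be achieved if and only if $kd\ge n$.*

For example, $\frac7{12}<r_{2,1}<\frac58$, so two impacts already beat $0.6435$.

The main step is Proposition 5, which restricts the distribution of exit directions in any hollow of class $\mathcal A_k$. Section 4 deduces the lower bound from it, and Section 5 constructs matching hollows.

We write $|E|$ for Lebesgue measure, and $t_\pm=\max(\pm t,0)$.

## 2. Chains and the profile $U_k$

Fix $k$. Let $q:(0,1)\to[0,1]$ be non-increasing and let $c\ge0$. A *$c$-chain for $q$* is a sequence $0=b_0\le b_1\le\dots\le b_k\le1$ such that
$$\int_{b_j}^{b_k}q\ \le\ c\sum_{i=j+1}^k(2-b_i-b_{i-1}),\qquad 0\le j<k.\tag{2}$$

Let $\mathcal P$ be the set of non-increasing functions $p:(0,1)\to[\frac25,1]$, modulo null sets. It is complete in the $L^1$ metric.

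For $p\in\mathcal P$ and $c\ge0$, put $a_0=0$, and let $a_j$ be the largest number in $[a_{j-1},1]$ with
$$\int_{a_{j-1}}^{a_j}p\ \le\ c\,(2-a_j-a_{j-1}).\tag{3}$$
Define $\ell_p(c)=a_k$. The sequence $(a_j)$ is a $c$-chain for $p$. If $a_k<1$, equality holds in (3) for every $j$.

**Lemma 3.** *Let $p\in\mathcal P$, $c>0$ and $a_k=\ell_p(c)$. If $(b_j)$ is a $c$-chain for $q$ with $b_k>a_k$, then*
$$\int_{a_k}^{b_k}(q+c)\le\int_0^{a_k}(p-q)_+ .$$

*Proof.* Since $a_k<1$, equality holds in (3). In particular $\int_{a_{k-1}}^{a_k}p>c(a_k-a_{k-1})$. As $p$ is non-increasing, $p\ge c$ on $(0,a_{k-1})$.

Let $j<k$ be the largest index with $b_j\le a_j$. Subtract from (2) the sum of the equalities (3) with indices $j+1,\dots,k$. Since $b_i>a_i$ for $i>j$, we get
$$\int_{b_j}^{b_k}q-\int_{a_j}^{a_k}p\ \le\ c(a_k-b_k)+c(a_j-b_j)\ \le\ c(a_k-b_k)+\int_{b_j}^{a_j}p .$$
Thus $\int_{a_k}^{b_k}(q+c)\le\int_{b_j}^{a_k}(p-q)$. ∎

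**Proof of Theorem 1(a).** Taking $q=p$ in Lemma 3 shows that, for $c>0$, $\ell_p(c)$ is the largest possible last term of a $c$-chain for $p$. A $c$-chain is also a $c'$-chain for $c'>c$, and all the inequalities (2) become strict if $b_k<1$. Hence $\ell_p$ increases strictly until it reaches $1$, and then stays at $1$.

Clearly $\ell_p(0)=0$. For $c\ge1$ we have $a_1=1$, so $\ell_p(c)=1$. Moreover $\ell_p$ is continuous, because $a_j$ depends continuously on $(a_{j-1},c)$.

Lemma 3 also gives, for $p,q\in\mathcal P$ and $c>0$,
$$|\ell_p(c)-\ell_q(c)|\le\frac{\|p-q\|_1}{\frac25+c}.\tag{4}$$

Since $c(\frac25)>1$, there is $s_p\in(\frac25,1)$ such that $s\mapsto\ell_p(c(s))$ equals $1$ on $(0,s_p]$ and is a decreasing homeomorphism of $[s_p,1]$ onto $[0,1]$. Let $\Phi p\in\mathcal P$ be the inverse of this homeomorphism. Then
$$|\{\Phi p>s\}|=\ell_p(c(s)),\qquad 0<s\le1.$$

The $L^1$ distance between non-increasing functions equals the $L^1$ distance between their distribution functions. By (4) and the inequality $c(s)\ge1-s$,
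$$\|\Phi p-\Phi q\|_1\le\|p-q\|_1\int_{2/5}^1\frac{ds}{\frac75-s}=\log\tfrac52\cdot\|p-q\|_1 .$$
As $\log\frac52<1$, the map $\Phi$ has a unique fixed point $p_k$. It is continuous and strictly decreasing on $[0,1]$, and
$$m_k(s):=|\{p_k>s\}|=\ell_{p_k}(c(s)).\tag{5}$$

Put $U_k(x)=-\int_0^{1-x}p_k$. For $x\in(0,1)$ and $c=c(U_k'(x))>0$, the sequence (3) for $p_k$ ends at $a_k=1-x<1$. So equality holds in (3), and the points $x_j=1-a_{k-j}$ satisfy (1).

Conversely, let $U$ be as in (a). By (1), $c(U')>0$, so $U'<1$ on $(0,1)$. Then (1) gives $c(U')<1$, so $U'>\frac25$. Thus $p(a)=U'(1-a)$ belongs to $\mathcal P$, and (1) says that $\ell_p(c(p(a)))=a$ for $0<a<1$. Hence $\Phi p=p$ and $U=U_k$. ∎

## 3. What $k$ impacts allow

For $c>0$, a *$c$-path* is an oriented polygonal path each of whose segments satisfies $\Delta y\le c|\Delta x|$. It may descend arbitrarily steeply.

**Lemma 4.** *Let $w:[-L,L]\to(-\infty,0]$ be Lipschitz with $w(\pm L)=0$, and let $c>0$. There are measurable sets $\emptyset=E_0\subset E_1\subset\dots\subset E_k\subset(-L,L)$ with the following properties.*

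*(i) For $1\le j\le k$,*
$$\int_{E_j\setminus E_{j-1}}|w'|\le c\,\big(4L-|E_j|-|E_{j-1}|\big).$$

*(ii) Suppose that $w'(x)\ne0$, and that a $c$-path with at most $k$ segments goes from $(x,w(x))$ to the line $y=0$ within the epigraph of $w$. Suppose its first segment goes right if $w'(x)<0$, and left if $w'(x)>0$. Then $x\in E_k$.*

*Proof.* We iterate a variant of the envelope in F. Riesz's rising sun lemma. For a Lipschitz function $H\ge w$ on $[-L,L]$, put
$$T^+H(x)=\min_{x\le z\le L}\ \max\Big\{H(z)-c(z-x),\ \max_{x\le t\le z}\big(w(t)-c(t-x)\big)\Big\}.$$
Define $T^-$ in the mirror-symmetric way, looking to the left. Both operators preserve order.

Let $G=T^+H$. Taking $t=x$ and $z=x$ shows that $w\le G\le H$. Writing $z=x+\theta(L-x)$ and $t=x+\theta'(z-x)$, with $\theta,\theta'\in[0,1]$, exhibits $G$ as a min-max of uniformly Lipschitz functions. So $G$ is Lipschitz. We claim that
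$$G'\ge c\ \text{ a.e. on }\{G>w\},\qquad G'\le c\ \text{ a.e. on }\{G<H\}.\tag{6}$$

Let a tilde denote subtraction of the linear function $cx$. For $x'>x$ we have
$$\tilde G(x)\le\max\Big\{\tilde G(x'),\ \max_{[x,x']}\tilde w\Big\}.$$
If $G(x)>w(x)$, this gives $\tilde G(x)\le\tilde G(x')$ for $x'$ close to $x$. If $G(x)<H(x)$, a minimizing $z$ satisfies $z>x$. The same $z$ is a competitor for every $x'\in(x,z]$, so $\tilde G(x')\le\tilde G(x)$. This proves (6).

Now define
$$H_0^\pm=0,\qquad H_j^\pm=T^\pm H_{j-1}^\mp,$$
$$E_j^\pm=\{x\in(-L,L):\ H_j^\pm(x)=w(x),\ \mp w'(x)>0\},\qquad E_j=E_j^+\cup E_j^-.$$
By induction $w\le H_j^\pm\le H_{j-1}^\pm\le0$. So the sets $E_j$ increase, and all the functions $H_j^\pm$ vanish at $\pm L$. Also $E_0=\emptyset$, since a zero of $w$ is a maximum.

*Proof of (i).* Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. Together with (6) and its mirror image, this gives, up to null sets,
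$$\{(H_j^+)'<0\}=E_j^+,\qquad\{(H_j^-)'>0\}=E_j^- .$$
The total descent of $H_j^+$ equals its total ascent, so
$$\int_{E_j^+}|w'|=\int_{-L}^L\big((H_j^+)'\big)_+ .$$
We estimate the last integrand, almost everywhere, on three disjoint sets.

- On $E_j^+$ it vanishes.
- On $E_{j-1}^-$ we have $w\le H_j^+\le H_{j-1}^-=w$, so it equals $|w'|$.
- Elsewhere it is at most $c$. Where $H_j^+<H_{j-1}^-$, this follows from (6). Where the two functions agree, $(H_j^+)'=(H_{j-1}^-)'\le0$.

Hence
$$\int_{E_j^+}|w'|\le\int_{E_{j-1}^-}|w'|+c\,\big(2L-|E_j^+|-|E_{j-1}^-|\big).$$
Adding the mirror-symmetric inequality gives (i).

*Proof of (ii).* A *run* is a subpath, possibly a single point, along which the abscissa is weakly monotone. Suppose a $c$-path in the epigraph goes from $(x,y)$ to level $0$ in $j$ runs of alternating directions, the first having direction $\pm$. We claim that $y\ge H_j^\pm(x)$.

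This is clear for $j=0$. Suppose the first run goes right and ends at $(z,y')$. By induction $y'\ge H_{j-1}^-(z)$. The quantity $Y-cX$ does not increase as the point $(X,Y)$ moves along the run. Therefore
$$y\ge H_{j-1}^-(z)-c(z-x),\qquad y\ge w(t)-c(t-x)\quad(x\le t\le z).$$
So $y\ge H_j^+(x)$. The other direction is symmetric, and the claim follows.

The path in (ii) splits into $k$ alternating runs, the first in the prescribed direction. Hence $w(x)\ge H_k^\pm(x)$ for the appropriate sign, and $x\in E_k$. ∎

For $u\in\mathcal A_k$ put
$$S(s)=\{x\in(-1,1):\sigma_u(x)>s\},\qquad m(s)=\tfrac12|S(s)|.$$
Let $q:(0,1)\to[0,1]$ be the non-increasing rearrangement of $\sigma_u$ with respect to the measure $dx/2$. Thus $|\{q>s\}|=m(s)$.

**Proposition 5.** *For every $u\in\mathcal A_k$ and $s\in(0,1)$ there is a $c(s)$-chain for $q$ with $b_k=m(s)$.*

*Proof.* Write $c=c(s)$ and $S=S(s)$, and discard the null set of exceptional particles.

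The body is mapped into itself by downward translations, so its outer normals have non-negative vertical component. A reflection adds a non-negative multiple of the outer normal to the velocity. Hence *the vertical velocity never decreases*.

After the first impact the velocity is $(-2u',1-u'^2)/(1+u'^2)$. It follows that
$$\sigma_u\le|u'|.\tag{7}$$

For $x\in S$ the vertical velocity always stays below $(1-s^2)/(1+s^2)$. So the trajectory, from the first impact until it first returns to level $0$, is a $c$-path with at most $k$ segments. It lies in the strip $|x|\le1$. Each segment gains at most $2c$ in height, so the path also lies in $\{y\ge-2kc\}$.

Fix $\varepsilon>0$. Choose a compact set $K\subset\Omega_u$ with $|K|>2-\varepsilon$. Choose $\chi\in C_c^1(\Omega_u)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Put
$$w=\chi u-2kc\,(1-\chi)\quad\text{on }[-1,1].$$
With $L=1+\varepsilon$, extend $w$ linearly on each side so that $w(\pm L)=0$.

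Then $w$ is Lipschitz and non-positive, and $w=u$, $w'=u'$ on $K$. Since $w\le\max(u,-2kc)$, the paths just described lie in the epigraph of $w$. By Lemma 4(ii), $S\cap K\subset E_k$.

Put $b_j=\frac12|S\cap K\cap E_j|$. Then $0=b_0\le\dots\le b_k$ and $m(s)-\varepsilon\le b_k\le m(s)$. The rearrangement satisfies $\frac12\int_S\sigma_u=\int_0^{m(s)}q$, and $\frac12\int_B\sigma_u\le\int_0^{|B|/2}q$ for every measurable $B$. Using these facts, (7) and Lemma 4(i), we obtain
$$\int_{b_j}^{m(s)}q-\varepsilon\ \le\ \frac12\int_{(S\cap K)\setminus E_j}\sigma_u\ \le\ \frac12\int_{E_k\setminus E_j}|w'|\ \le\ c\sum_{i=j+1}^k(2L-b_i-b_{i-1}).$$
Let $\varepsilon\to0$ along a sequence for which all the $b_j$ converge. The limits form the required chain. ∎

## 4. The lower bound and rigidity

Let $u\in\mathcal A_k$ and put $\delta=m_k-m$. Since $m_k=1$ on $(0,\frac25]$, we have $\delta_-=0$ there.

Suppose that $m(s)>m_k(s)$. Apply Lemma 3 with $p=p_k$, using (5) and the chain from Proposition 5. Since $q>s$ on $(0,m(s))$, we get
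$$(s+c(s))\,\delta_-(s)\le\int_0^{m_k(s)}(p_k-q)_+\le\int_s^1\delta_+(t)\,dt .$$
For the last step, note that the middle term is the area of
$$\{(a,t):0<a<m_k(s),\ q(a)\le t<p_k(a)\}.$$
This set lies in $\{t>s\}$, and its section at height $t$ has length at most $\delta_+(t)$.

Since $s+c(s)=(1+s^2)/(2s)$, we conclude that for all $s\in(0,1)$,
$$\delta_-(s)\le\frac{2s}{1+s^2}\int_s^1\delta_+(t)\,dt.\tag{8}$$
So a hollow can outperform $U_k$ at one exit angle only by losing at flatter exit angles. We now show that the losses outweigh the gains.

Put
$$g(s)=\frac{2s}{(1+s^2)^2},\qquad\omega(s)=f(1-m_k(s)).$$
The function $\omega$ is non-negative and non-decreasing. On $[\frac25,1]$ we have
$$g(s)\ge\frac12,\qquad g(s)\,\frac{2s}{1+s^2}=\frac{4s^2}{(1+s^2)^3}\le\frac{16}{27}.$$
By (8) and Fubini's theorem,
$$\int_0^1g\omega\delta_-\le\frac{16}{27}\int_{2/5}^1\delta_+(t)\int_{2/5}^t\omega(s)\,ds\,dt\le\frac{16}{45}\int_{2/5}^1\omega\delta_+\le\frac{32}{45}\int_0^1g\omega\delta_+ .$$
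Hence $\int_0^1g\omega\delta\ge0$.

Let $S_k(s)=\{x:U_k'(|x|)>s\}$. Up to a null set, this is $\{1-m_k(s)<|x|<1\}$. So $f\ge\omega(s)$ on $S_k(s)$, and $f\le\omega(s)$ off it. Therefore
$$\int_{S_k(s)}f-\int_{S(s)}f=\int_{S(s)\triangle S_k(s)}|f-\omega(s)|\,dx+2\omega(s)\delta(s).$$
Multiply by $g(s)$ and integrate over $s$. Since $1/(1+\sigma^2)=1-\int_0^\sigma g$, we obtain
$$R_f(u)-I_k(f)\ \ge\ \int_0^1\int_{S(s)\triangle S_k(s)}g(s)\,|f(x)-\omega(s)|\,dx\,ds\ \ge\ 0.\tag{9}$$
This is the lower bound in Theorem 1(b). Section 5 shows, independently of the next proof, that it is sharp.

**Proof of Theorem 1(c).** If $f$ is strictly increasing on $[0,1]$, the integrand in (9) is positive almost everywhere on $(-1,1)\times(0,1)$. It does not depend on $u$. The region of integration has area $\|\sigma_u-U_k'(|\cdot|)\|_1$. So this area tends to zero when $R_f(u)\to I_k(f)$.

Now let $k=1$ and let $u$ be a minimizer. Then $|u'(x)|=(1+|x|)/2$ almost everywhere. We consider only points where this holds and the particle makes one impact.

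For $\frac12<s<1$ put $c=c(s)$ and $S^\pm=\{\mp u'>s\}$. The function
$$\phi(x)=\sup_{x\le z\le1}(u(z)-cz)$$
is non-increasing, with $\phi(-1)=c$ and $\phi(1)=-c$. By the single impact condition, $\phi(x)=u(x)-cx$ on $S^+$. Hence $\int_{S^+}(|u'|+c)\le2c$, and similarly for $S^-$.

The sum of these two integrals is $2\int_{2s-1}^1(\frac{1+x}2+c)\,dx=4c$, so both inequalities are equalities. All the decrease of $\phi$ therefore comes from its derivative on $S^+$. Thus, for $x\in S^+$,
$$u(x)=c(1+x)-\int_{S^+\cap(-1,x)}(|u'|+c)=-c(1-x)+\int_{S^+\cap(x,1)}(|u'|+c).\tag{10}$$

Suppose that $x>0$ and $u'(x)<0$. Then (10) holds for all $s\in(\frac12,|u'(x)|)$, and $S^+\cap(x,1)$ is the same set for all these $s$. Comparing coefficients of $c$ shows that this set has measure $1-x$. Then (10) gives $u(x)>0$, which is impossible.

So $u'>0$ almost everywhere on $(0,1)$. By the symmetric argument, $u'<0$ almost everywhere on $(-1,0)$. The first equality in (10) now gives $u=u_0$ almost everywhere on $(-1,0)$, and the other half is symmetric. ∎

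## 5. Hollows that approach the bound

For $k=1$ take $u=u_0$. It is convex on $[-1,1]$, and each of its two arcs sends particles through the opposite rim point.

Let $k\ge2$, write $U=U_k$, and fix $0<\eta<\frac14$. We construct an even Lipschitz hollow $u\in\mathcal A_k$, made of finitely many segments and parabolic arcs, with
$$\|\sigma_u-U'(|\cdot|)\|_1\le5\eta.\tag{11}$$
This implies $|R_f(u)-I_k(f)|\le5\eta f(1)$ for every weight, which completes the proof of Theorem 1(b).

The idea is to compress the flow into finitely many thin beams, and to pass each beam upward between tiny, almost vertical mirrors. Compression by two confocal parabolas is the principle of Mersenne's telescope. Confocal parabolas were used for Newton's problem in [9], and flow compression was used for invisibility in [8].

We choose in turn a large integer $N$, a small $h>0$ and a much smaller $\lambda>0$. Implied constants may depend on $k$ and $\eta$.

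### Step 1. Primary mirrors

Divide $[\eta,1]$ into equal parts by $1=t_0>t_1>\dots>t_N=\eta$. We build an even continuous function $W$ from the rim inward, starting with $W=0$ for $|x|\ge1$.

Suppose $W$ is defined for $|x|\ge t_i$ and is strictly increasing on $[t_i,1]$. Put $P_i=(-t_i,W(t_i))$ and choose $\rho_i$ with
$$|\rho_i-(1-\eta)U'(t_i)|<1/N.$$
Follow the ray from $P_i$ to the right with slope $c(\rho_i)>0$. Let $F_i$ be its first point on the graph of $W|_{[t_i,1]}$ or on the half-line $\{1\}\times[0,\infty)$. Different values of $\rho_i$ give different points. So we may assume that $F_i\notin\{(1,0),F_0,\dots,F_{i-1}\}$.

On $[-t_i,-t_{i+1}]$, let the graph of $W$ be the upward parabola through $P_i$ with vertical axis and focus $F_i$. Call this the *$i$-th arc*, and extend $W$ evenly.

By the focal property, the slope of the arc at $P_i$ is $-\rho_i$. The axis of the parabola is at distance at least $2\eta$ from $P_i$, so its second derivative is at most $1/(2\eta)$. Thus for large $N$ the arc is strictly monotone, and the induction continues. Finally, let $W$ be constant on $[-\eta,\eta]$.

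As $N\to\infty$, $W'\to(1-\eta)U'$ uniformly on $[\eta,1]$. Recall that $U'$ is increasing and $\frac25\le U'\le1$. So for large $N$ the one-sided derivatives of $W|_{[\eta,1]}$ satisfy
$$\tfrac14\le W'(x)<U'(x),\qquad W'(x)\le(1+\eta)W'(z)\qquad(\eta\le x\le z\le1).\tag{12}$$

Call the two parts of the graph over $\eta\le|x|\le1$ the *flanks*. An *extended flank* also includes the vertical half-line above its rim point. We need the following visibility property.

**(V)** *A chord from a point of one flank to a higher point of the opposite extended flank lies strictly above the graph of $W$, except possibly at its endpoints.*

To prove it, let $\eta\le x<z\le1$. The chord from $(-x,W(x))$ to $(z,W(z))$ has slope
$$\kappa_W(x,z):=\frac{W(z)-W(x)}{z+x}\le(1+\eta)W'(z)\,\frac{z-x}{z+x}\le(1-\eta)W'(z).$$
Hence $\partial_z\kappa_W=(W'(z)-\kappa_W)/(z+x)>0$. So a chord as in (V) that starts at $(-x,W(x))$ passes above the points of the graph with abscissa between $x$ and that of its end. Over $(-x,x]$ it is above the graph because $W\le W(x)$ there. This proves (V).

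### Step 2. Routes

The rays reflected by the $i$-th arc converge to $F_i$. Their slopes fill a closed interval $J_i$ of length $O(1/N)$ that contains $c(\rho_i)$.

For each $i$ in turn we draw an ascending polygonal *route* $P_i,Q_1,Q_2,\dots$ with $Q_1=F_i$. Its vertices lie alternately on the two extended flanks, and it stops at the first vertex above level $0$. The vertices $Q_j$ below level $0$ are called *relay points*.

We choose the absolute slope of $Q_1Q_2$ to exceed $\max J_i$, by less than $1/N$. We choose the absolute slope of each later link to exceed that of the preceding link, again by less than $1/N$. By avoiding finitely many slopes at each step, we ensure that no $Q_j$ has height $0$, and that all relay points of all routes have distinct heights.

**Claim.** *Each route has at most $k-1$ relay points.*

Suppose the $i$-th route has at least $k$. Let $z_0=t_i$, and let $z_j$ be the absolute value of the abscissa of $Q_j$. Then $z_0<z_1<\dots<z_k<1$.

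Let $t_i=x_0<\dots<x_k=1$ be the points in (1), and define $\kappa_U$ in the same way as $\kappa_W$. By (12) and the choice of slopes,
$$\kappa_U(z_{j-1},z_j)\ge\kappa_W(z_{j-1},z_j)\ge c(\rho_i)>c(U'(t_i))=\kappa_U(x_{j-1},x_j).$$
Since $U$ is increasing and convex, $\kappa_U(x,z)$ decreases in $x$ and increases in $z$ for $0<x<z$. So $z_{j-1}\ge x_{j-1}$ implies $z_j>x_j$. By induction $z_k>1$, a contradiction. This proves the claim.

Now add the mirror images of all the routes. Every relay point still belongs to exactly one route.

### Step 3. Relay mirrors

We work on the right flank and treat the left one symmetrically. Let $Q=(x_Q,y_Q)$ be a relay point, and let $e=(-\cos\alpha,\sin\alpha)$ be the direction in which its route leaves it. Write incoming directions as $e'=(\cos\alpha',\sin\alpha')$.

*If $Q$ is not the first relay point of its route*, there is one incoming direction $e'$. Let $\Gamma_Q$ be the line through $Q$ with normal $e-e'$. It reflects $e'$ to $e$.

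*If $Q$ is the first relay point*, let $e'$ range over the directions of the rays that come from the primary arc. The points
$$Q-\frac{\lambda e'}{1-e\cdot e'}$$
form an arc of the parabola
$$|Z-Q|+e\cdot(Z-Q)=\lambda,$$
whose focus is $Q$. The outer normal at such a point is $e-e'$. Thus the convex side of this arc turns the rays converging to $Q$ into a parallel beam with direction $e$. The beam lies within $O(\lambda)$ of the next link. Let $\Gamma_Q$ be this arc, prolonged by its two tangent half-lines.

In both cases $e-e'$ is a positive multiple of $(-\cos\beta,\sin\beta)$, where $\beta=(\alpha-\alpha')/2$. By Step 2, $\beta$ is positive and $O(1/N)$. So for large $N$ the curve $\Gamma_Q$ is a graph $x=\psi_Q(y)$, where $\psi_Q$ is convex and $C^1$, and
$$0<\psi_Q'\le\eta/4,\qquad\psi_Q(y_Q)=x_Q+O(\lambda).$$

Write the right flank as $x=X(y)$ for $W(0)\le y\le0$. By (12), $1\le X'\le4$. For small $h$ the intervals $[y_Q-h,y_Q+h]$ are disjoint and lie in $(W(0),0)$. On each of them, replace $X$ by $\psi_Q$.

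For $\lambda$ much smaller than $h$ we have $|\psi_Q-x_Q|\le h/4$ on this interval, whereas
$$X(y_Q-h)\le x_Q-h,\qquad X(y_Q+h)\ge x_Q+h .$$
So the modified function is strictly increasing, with upward jumps at $y_Q\pm h$. Fill the jumps with horizontal segments. We call the lower one the *ledge* of the mirror.

The resulting curve is the graph of an even Lipschitz hollow $u$, non-decreasing on $[0,1]$. It consists of finitely many segments and parabolic arcs. The body has been changed only within distance $5h$ of the relay points.

### Step 4. Trajectories

Since $u$ is even and non-decreasing on $[0,1]$, we have:

**(M)** *A particle that leaves the graph upward and towards the axis $x=0$ does not meet the graph before crossing the axis.*

Apart from finitely many particles, there are three cases.

*The particle falls on a horizontal segment.* It makes one impact.

*The particle falls on a relay mirror*, say on the right. It is reflected down and to the left, at an angle $2\beta$ from the vertical with $\tan2\beta<\eta$. It does not return to the convex region $\{x\ge\psi_Q(y)\}$.

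It descends by at most $2h$ to the level of the ledge, so it drifts by less than $h/2$. It therefore lands on the ledge. It then moves up and to the left with the same inclination, starting at abscissa greater than $\eta$ and depth less than $1$. So it reaches level $0$ before it reaches the axis, and it escapes by (M). It makes $2\le k$ impacts.

*The particle falls on an unchanged part of a primary arc*, say the $i$-th. By (M), we only need to check the part of each flight that lies beyond the axis.

Consider the union of these parts over all chords from the $i$-th arc to $F_i$. Consider also the corresponding part of each later link of the route. By (V), each of these compact sets meets $\{y\le W\}$ at most in its terminal vertex. There are finitely many such sets. We choose $h$ so small that each of them is at distance more than $6h$ from every relay point other than its terminal vertex.

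Near a terminal relay point $Q$, the body has changed only in the strip $|y-y_Q|\le h$, where it is now bounded by $\Gamma_Q$. So a chord or link that ends at $Q$ first meets the new body on the mirror $\Gamma_Q$, and it does so transversally.

If $F_i$ is above level $0$, the particle escapes after one impact. Otherwise it hits the parabolic mirror at $F_i$. It leaves along a line parallel to the next link and within $O(\lambda)$ of it. The flat mirrors do not depend on $\lambda$, and reflection in them preserves both the parallelism and the distance.

Hence, for small $\lambda$, the particle hits the successive mirrors of its route and nothing else, and then passes above the rim. By the claim it makes at most $k$ impacts.

Thus $u\in\mathcal A_k$. In the third case the final ray has absolute slope $c(\rho_i)+O(1/N)$. So $\sigma_u(x)=(1-\eta)U'(|x|)+o(1)$ there, uniformly as $N\to\infty$. The first two cases concern a set of abscissas of measure $2\eta+O(Nh)$. Hence
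$$\|\sigma_u-U'(|\cdot|)\|_1\le4\eta+o(1)+O(Nh).$$
Taking $N$ large, then $h$ small, and then $\lambda$ small gives (11). Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Fix $x\in(0,1)$ and put
$$s=U_k'(x),\qquad c=c(s),\qquad\nu=\frac{1-s^2}{1+s^2}.$$
Then $0<\nu\le c<1$ and $1/(1+s^2)=(1+\nu)/2$.

Take the points $x_j$ from (1), and let $\mu_j$ be the mean value of $U_k'$ on $[x_{j-1},x_j]$. Since $U_k'$ is strictly increasing, $s<\mu_j<1$. Equation (1) says that
$$\frac{x_{j-1}}{x_j}=\frac{\mu_j-c}{\mu_j+c}.$$
Therefore
$$1-2\nu=\frac{s-c}{s+c}<\frac{x_{j-1}}{x_j}<\frac{1-c}{1+c}<e^{-2c}\le e^{-2\nu}.$$
The product of these $k$ ratios is $x$, so $1-2\nu<x^{1/k}<e^{-2\nu}$. Equivalently,
$$\frac12+\frac{1-x^{1/k}}4<\frac1{1+U_k'(x)^2}<\frac12+\frac{\log(1/x)}{4k}.$$

Multiply by $d\,x^{d-1}$ and integrate over $(0,1)$. Since
$$d\int_0^1x^{d-1}(1-x^{1/k})\,dx=\frac1{kd+1},\qquad d\int_0^1x^{d-1}\log\frac1x\,dx=\frac1d,$$
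we obtain the stated bounds on $r_{k,d}$.

Strict monotonicity in $k$ follows from $(k+1)d\ge kd+1$. If $kd\ge n$, then $r_{k,d}<\frac12+\frac1{4n}$. If $kd+1\le n$, then $r_{k,d}>\frac12+\frac1{4n}$. This gives the last assertion. ∎
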